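\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LP}{\mathcal{LP}(n)}
\newcommand{\Sn}{\mathcal{S}(n)}
\newcommand{\Mn}{\mathcal{M}(n)}

\begin{document}
\title{Joint cumulants by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasebe and Saigo proved that tensor, free, Boolean and monotone independence each admit a unique family of extensive joint cumulants, and they expressed moments in terms of these cumulants. We give a short proof of their theorem which treats the four cases together. A sum of $NM$ independent copies is regarded as a sum of $N$ groups of size $M$, and the moment-cumulant formulae are read off from the terms having the same degree in $N$ and in $M$. The proof uses no differential equation, M\"obius inversion or Hopf algebra.
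\end{abstract}

\section{Introduction}
By Muraki's classification \cite{Mur03}, non-commutative probability has five natural notions of independence: tensor, free \cite{V}, Boolean \cite{SW}, monotone \cite{Mur00} and anti-monotone. The last is the monotone one with the order reversed, so it is enough to discuss four.

An algebraic probability space $(\A,\varphi)$ is a unital $\ast$-algebra with a state. Subalgebras and homomorphisms are taken to be unital in the tensor and free cases, but not necessarily in the other two. We put $[n]=\{1,\dots,n\}$, and for $V=\{v_1<\dots<v_k\}\subset[n]$ we write $X_V=X_{v_1}\cdots X_{v_k}$, with $X_\emptyset=1$.

\begin{defi}\label{indep}
Let $(\A_\lambda)_{\lambda\in\Lambda}$ be subalgebras indexed by a linearly ordered set. They are independent in the respective sense if the following holds for all $n\geq2$ and all $X_i\in\A_{\lambda_i}$ with $\lambda_1\neq\lambda_2,\dots,\lambda_{n-1}\neq\lambda_n$.
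\begin{itemize}
\item[(1)] Tensor: $\varphi(X_1\cdots X_n)=\prod_{\lambda}\varphi(X_{\{i:\lambda_i=\lambda\}})$.
\item[(2)] Free: $\varphi(X_1\cdots X_n)=0$ if all $\varphi(X_i)$ vanish.
\item[(3)] Boolean: $\varphi(X_1\cdots X_n)=\prod_i\varphi(X_i)$.
\item[(4)] Monotone: $\varphi(X_1\cdots X_n)=\varphi(X_i)\varphi(X_{[n]\setminus\{i\}})$ if $i$ is a peak, that is, if $\lambda_i$ is larger than each of its one or two neighbours.
\end{itemize}
Sets of random variables are independent if the algebras they generate are.
\end{defi}

Joint cumulants are functionals $K_n:\A^n\to\mathbb{C}$, $n\geq1$, defined on every algebraic probability space. The classical, free \cite{Spe94} and Boolean \cite{SW,Leh} ones have three properties, which we label as in \cite{HS2}.
\begin{itemize}
\item[(MK1)] $K_n$ is multilinear.
\item[(MK2)] $K_n(X_1,\dots,X_n)=\varphi(X_1\cdots X_n)+P_n\big(\{\varphi(X_V)\}_{\emptyset\neq V\subsetneq[n]}\big)$ for a polynomial $P_n$ which does not depend on the space.
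\item[(MK3)] $K_n(X_1,\dots,X_n)=0$ if $[n]$ is the disjoint union of non-empty sets $I,J$ such that $\{X_i\}_{i\in I}$ and $\{X_j\}_{j\in J}$ are independent.
\end{itemize}
The third property is too strong for monotone independence. Hasebe and Saigo \cite{HS1,HS2} replaced it by extensivity, in which $N.X$ denotes the sum of $N$ independent copies of $X$.
\begin{itemize}
\item[(MK3')] $K_n(N.X_1,\dots,N.X_n)=NK_n(X_1,\dots,X_n)$ for all $N\geq1$.
\end{itemize}
The main theorem of \cite{HS2} says that, for each of the four independences, exactly one family satisfies (MK1), (MK2) and (MK3'); that it satisfies (MK3) in the first three cases; and that it is related to the moments by a sum over all, non-crossing, interval or monotone partitions, respectively. We prove all of this below (Theorem \ref{main1}, Proposition \ref{vanish} and Theorem \ref{main2}).

The hardest part is the monotone moment-cumulant formula. In \cite{HS2} the other three formulae are obtained from Speicher's highest coefficients \cite{Spe97}. That argument needs (MK3), so the monotone case takes a separate route: a formula for two independent summands, a system of differential equations, and an induction which integrates this system. The same route is followed in \cite{HS3}.

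Later approaches place the formula in a larger theory. Hasebe and Lehner \cite{HL} introduce cumulants indexed by ordered partitions and a generalized M\"obius inversion, which Lehner, Novelli and Thibon \cite{LNT} explain by Eulerian idempotents. Manzel and Sch\"urmann \cite{MS} take a convolution logarithm in a Hopf algebra attached to a universal product; see also \cite{GV}, where the highest coefficients are the weights of the moment-cumulant relation. Ebrahimi-Fard and Patras \cite{EP} recover the sum over monotone partitions from an exponential on a double tensor algebra. Jekel and Liu \cite{JL} use recursively determined weights for independences defined by trees.

The present proof replaces these constructions by one inequality. Write $\varphi_N$ for a joint moment of sums of $N$ copies; it is a polynomial in $N$. Cut $NM$ copies into $N$ groups of size $M$. A term of $\varphi_{NM}$ which meets $p$ groups has degree at most $p$ in $N$ and is divisible by $M^p$. But $\varphi_{NM}$ depends only on the product $NM$. Hence only the coefficient of $N^pM^p$ in such a term matters, and this coefficient is a summand of the moment-cumulant formula.

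The definition of $K_n$ and the proof of (MK3') are those of \cite{HS1,HS2}, and the lower bound on the degree in $M$ is modelled on \cite[Theorem 4.3]{HS2}. Expansion over ordered partitions is used in \cite{Mur02,HL}. What we add is the upper bound in a second variable, which makes (MK3) unnecessary, and a shorter uniqueness argument. We do not know an earlier source for these two steps. Monotone cumulants are also treated in the notes \cite{Has}, whose proofs we have not been able to compare with ours.

Section \ref{sec-dot} computes the moments of sums of copies. Existence and uniqueness are proved in Section \ref{sec-cum}, and the moment-cumulant formulae in Section \ref{sec-mc}. Section \ref{sec-gen} records the consequences for generating functions.

\section{Dot operation}\label{sec-dot}
Fix one of the four independences. We quote only two facts, both of which belong to the construction of the natural products of states \cite{VDN,SW,Fra,Mur03}.
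\begin{itemize}
\item[(C)] Copies. For each $(\A,\varphi)$ there are an algebraic probability space, whose state we again call $\varphi$, and $\varphi$-preserving $\ast$-homomorphisms $X\mapsto X^{(k)}$, $k\geq1$, from $\A$ into it, with independent images $\A^{(1)},\A^{(2)},\dots$.
\item[(A)] Associativity. Let an ordered family of subalgebras be cut into groups of consecutive members. The family is independent if and only if each group is independent and the algebras generated by the groups are independent.
\end{itemize}

\begin{defi}[\cite{HS2}, after \cite{RT}]
For $X\in\A$ and $N\geq1$, let $N.X=X^{(1)}+\dots+X^{(N)}$.
\end{defi}

Let $\mathcal{P}(n)$, $\mathcal{NC}(n)$ and $\mathcal{I}(n)$ be the sets of all, non-crossing and interval partitions of $[n]$. We write $|\sigma|$ for the number of blocks of $\sigma$, and $\sigma\leq\tau$ if $\sigma$ refines $\tau$. For a tuple $X=(X_1,\dots,X_n)$ put $\varphi^\sigma(X)=\prod_{V\in\sigma}\varphi(X_V)$.

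Let $\LP$ be the set of ordered partitions $\pi=(V_1,\dots,V_p)$ of $[n]$. The underlying partition is denoted by $\bar\pi$, and $|\pi|=p$. A sequence $(\lambda_1,\dots,\lambda_n)$ has \emph{pattern} $\pi$ if it is constant on each block and its values increase strictly from $V_1$ to $V_p$.

An ordered partition is \emph{monotone} if it is non-crossing and a block nested inside another always comes later in the order. The set of these is $\Mn$. An equivalent condition is
\begin{equation}\label{mono}
V_k\text{ is an interval of the ordered set }V_1\cup\dots\cup V_k\text{ for every }k.
\end{equation}
Indeed, \eqref{mono} says that no element of an earlier block lies between two elements of a later one. This excludes crossings, and in a non-crossing partition a block with one element between two elements of $V_k$ is nested inside $V_k$.

Define $\Sn\subset\LP$ as follows:
\[
\begin{array}{c|c|c|c}
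\text{tensor}&\text{free}&\text{Boolean}&\text{monotone}\\ \hline
\text{all }\pi&\bar\pi\in\mathcal{NC}(n)&\bar\pi\in\mathcal{I}(n)&\pi\in\Mn
\end{array}
\]
The next lemma is the usual calculation rule for mixed moments \cite{Spe97,Mur02}. We derive it from Definition \ref{indep}.

\begin{lem}\label{rule}
There are integers $c(\pi;\sigma)$, for $\pi\in\LP$ and $\sigma\leq\bar\pi$, such that
\begin{equation}\label{eq-rule}
\varphi(X_1\cdots X_n)=\sum_{\sigma\leq\bar\pi}c(\pi;\sigma)\,\varphi^\sigma(X)
\end{equation}
whenever the $\A_\lambda$ are independent, $X_i\in\A_{\lambda_i}$, and $(\lambda_1,\dots,\lambda_n)$ has pattern $\pi$. The highest coefficient $c(\pi;\bar\pi)$ is $1$ if $\pi\in\Sn$ and $0$ otherwise.
\end{lem}

\begin{proof}
Neighbouring factors from the same algebra may be multiplied together before Definition \ref{indep} is applied. In the tensor case the moment is $\varphi^{\bar\pi}(X)$. In the Boolean case it is $\varphi^\sigma(X)$, where $\sigma$ consists of the maximal runs of equal indices, and $\sigma=\bar\pi$ exactly when $\bar\pi\in\mathcal{I}(n)$.

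In the monotone case, let $I$ be the first maximal run of consecutive integers in the last block of $\pi$. Unless $I=[n]$, the factor $X_I$ is at a peak, so the moment is $\varphi(X_I)\varphi(X_{[n]\setminus I})$. Repeating this, we reach a single product $\varphi^\sigma(X)$ with $\sigma\leq\bar\pi$ determined by $\pi$. No block is broken in the process exactly when \eqref{mono} holds.

In the free case we use induction on $n$. If $\lambda_i=\lambda_{i+1}$ for some $i$, we treat $X_iX_{i+1}$ as one factor, which neither creates nor removes a crossing. Otherwise $\varphi\big(\prod_i(X_i-\varphi(X_i))\big)=0$, that is,
\[
\varphi(X_1\cdots X_n)=\sum_{\emptyset\neq U\subset[n]}(-1)^{|U|+1}\varphi(X_{[n]\setminus U})\prod_{i\in U}\varphi(X_i),
\]
and \eqref{eq-rule} follows by induction. The term $\varphi^{\bar\pi}$ can arise only from $U\subset T:=\{i:\{i\}\in\bar\pi\}$, and deleting singletons does not affect crossings. Thus $c(\pi;\bar\pi)=0$ if $\bar\pi$ is crossing. If $\bar\pi$ is non-crossing, one of its blocks is an interval, which here must be a singleton. So $T\neq\emptyset$ and $c(\pi;\bar\pi)=\sum_{\emptyset\neq U\subset T}(-1)^{|U|+1}=1$.
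\end{proof}

For an indeterminate $t$, define
\begin{equation}\label{phit}
\varphi_t(X)=\sum_{\pi\in\LP}\binom{t}{|\pi|}\sum_{\sigma\leq\bar\pi}c(\pi;\sigma)\,\varphi^\sigma(X).
\end{equation}
This is a polynomial in $t$ without constant term. We write $\varphi_t(X_V)$ for $\varphi_t(X_{v_1},\dots,X_{v_k})$, and similarly for other multilinear functionals. We also abbreviate $(N.X_1,\dots,N.X_n)$ to $N.X$.

\begin{prop}\label{dot}
For all $N,M\geq1$,
\[
\varphi(N.X_1\cdots N.X_n)=\varphi_N(X),\qquad \varphi_N(M.X)=\varphi_{NM}(X).
\]
\end{prop}

\begin{proof}
Suppose that the tuples $(Y_{1,k},\dots,Y_{n,k})$, $k=1,\dots,N$, are independent and that each has the same moments $\varphi(Y_V)$ as a tuple $Y$. Exactly $\binom{N}{|\pi|}$ sequences in $[N]^n$ have pattern $\pi$. Expanding the product and applying Lemma \ref{rule}, we get
\[
\varphi\Big(\Big(\sum_kY_{1,k}\Big)\cdots\Big(\sum_kY_{n,k}\Big)\Big)=\varphi_N(Y).
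\]
The choice $Y_{i,k}=X_i^{(k)}$ gives the first identity. For the second, take $Y_{i,k}=X_i^{((k-1)M+1)}+\dots+X_i^{(kM)}$. These tuples are independent by (A). By the computation just made, each has the moments $\varphi_M(X_V)$, as does $M.X$. Their sum is $(NM).X$.
\end{proof}

\section{Generalized cumulants}\label{sec-cum}
\begin{defi}
Let $K_n(X_1,\dots,X_n)$ be the coefficient of $t$ in $\varphi_t(X_1,\dots,X_n)$. We add a superscript $T$, $F$, $B$ or $M$ to specify the independence.
\end{defi}

\begin{thm}\label{main1}
For each of the four independences, $(K_n)_{n\geq1}$ satisfies (MK1), (MK2) and (MK3'), and it is the only family that does.
\end{thm}

\begin{proof}
Every $\varphi^\sigma$ is multilinear, which gives (MK1). In \eqref{phit} the one-block $\pi$ contributes $t\varphi(X_1\cdots X_n)$, and the other terms involve only the $\varphi(X_V)$ with $V\neq[n]$. This gives (MK2). The coefficient of $N$ in $\varphi_N(M.X)=\varphi_{NM}(X)$ gives (MK3').

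Let $(L_n)$ be any family with the three properties, and let $P_n$ be its polynomial in (MK2). Then
\[
NL_n(X)=L_n(N.X)=\varphi_N(X)+P_n\big(\{\varphi_N(X_V)\}_{\emptyset\neq V\subsetneq[n]}\big).
\]
Since $\varphi_N(X_V)$ has no constant term, only the linear part of $P_n$ affects the coefficient of $N$. Denoting the coefficients of this linear part by $a_V$, we have
\[
L_n(X)-K_n(X)=\sum_{\emptyset\neq V\subsetneq[n]}a_VK_{|V|}(X_V).
\]
Replace every $X_i$ by $zX_i$, $z\in\mathbb{C}$. The left side is multiplied by $z^n$, while the right side becomes a polynomial in $z$ of degree less than $n$. Hence both vanish.
\end{proof}

The usual tensor, free and Boolean cumulants are recovered as follows. The proposition is not needed in the next section.

\begin{prop}\label{vanish}
In the tensor, free and Boolean cases, $(K_n)_{n\geq1}$ is the unique family satisfying (MK1), (MK2) and (MK3).
\end{prop}

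\begin{proof}
In these cases the order of an independent family is irrelevant. Let $\{X_i\}_{i\in I}$ and $\{X_j\}_{j\in J}$ generate independent algebras $\mathcal{B}$ and $\mathcal{C}$. By (A), the family $\mathcal{B}^{(1)},\mathcal{C}^{(1)},\dots,\mathcal{B}^{(N)},\mathcal{C}^{(N)}$ is independent. Reordering it and using (A) again, we see that $\{N.X_i\}_{i\in I}$ and $\{N.X_j\}_{j\in J}$ are independent. Lemma \ref{rule} now writes $\varphi_N(X)$ as a fixed linear combination of products of at least two polynomials $\varphi_N(X_V)$. It is therefore divisible by $N^2$, and $K_n(X)=0$.

Conversely, let $(L_n)$ satisfy (MK1)--(MK3), and expand $L_n(N.X)$ into the terms $L_n(X_1^{(k_1)},\dots,X_n^{(k_n)})$. If the $k_i$ are not all equal, the entries with the smallest index are independent of the others, and the term vanishes. The remaining $N$ terms equal $L_n(X)$ by (MK2). So (MK3') holds and Theorem \ref{main1} applies.
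\end{proof}

\section{The moment-cumulant formulae}\label{sec-mc}
For a partition $\sigma$, put $K_\sigma(X)=\prod_{V\in\sigma}K_{|V|}(X_V)$.

\begin{thm}\label{main2}
For each of the four independences,
\begin{equation}\label{mc}
\varphi_t(X_1,\dots,X_n)=\sum_{\pi\in\Sn}\frac{t^{|\pi|}}{|\pi|!}\,K_{\bar\pi}(X).
\end{equation}
In particular, $\varphi(X_1\cdots X_n)$ is equal to each of the sums
\[
\sum_{\sigma\in\mathcal{P}(n)}K^T_\sigma(X),\quad
\sum_{\sigma\in\mathcal{NC}(n)}K^F_\sigma(X),\quad
\sum_{\sigma\in\mathcal{I}(n)}K^B_\sigma(X),\quad
\sum_{\pi\in\Mn}\frac{1}{|\pi|!}K^M_{\bar\pi}(X).
\]
\end{thm}

\begin{proof}
Apply \eqref{phit} to the tuple $M.X$. By Proposition \ref{dot}, the identity
\begin{equation}\label{key}
\varphi_{st}(X)=\sum_{\pi\in\LP}\ \sum_{\sigma\leq\bar\pi}c(\pi;\sigma)\binom{s}{|\pi|}\prod_{V\in\sigma}\varphi_t(X_V)
\end{equation}
holds for all positive integers $s=N$ and $t=M$, and hence as an identity of polynomials in $s$ and $t$. The left side contains only monomials $s^at^b$ with $a=b$. We may therefore discard all other monomials on the right.

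The binomial coefficient has degree $|\pi|$ in $s$, and each $\varphi_t(X_V)$ is divisible by $t$. So a monomial $s^at^b$ in the term $(\pi,\sigma)$ satisfies
\[
a\leq|\pi|\leq|\sigma|\leq b.
\]
If $a=b$, then $\sigma=\bar\pi$ and $a=b=|\pi|$. We must then take the leading term $s^{|\pi|}/|\pi|!$ of the binomial coefficient and the linear term $tK_{|V|}(X_V)$ of every other factor. Thus
\[
\varphi_{st}(X)=\sum_{\pi\in\LP}c(\pi;\bar\pi)\frac{(st)^{|\pi|}}{|\pi|!}K_{\bar\pi}(X).
\]
With $s=1$ and the values of $c(\pi;\bar\pi)$ from Lemma \ref{rule}, this is \eqref{mc}. Finally put $t=1$. In the first three cases $\Sn$ contains all $|\pi|!$ orderings of each partition that occurs, and the factorials cancel.
\end{proof}

\begin{exa}
Take the monotone case with $n=3$, and write $m_{13}=\varphi(X_1X_3)$ and so on. The pattern $(\{1,3\},\{2\})$ has moment $m_{13}m_2$. The pattern $(\{2\},\{1,3\})$ is the only one outside $\mathcal{M}(3)$, and its moment is $m_1m_2m_3$. Hence
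\[
\varphi_t=t\,m_{123}+\binom t2\big(2m_{12}m_3+2m_1m_{23}+m_{13}m_2+m_1m_2m_3\big)+6\binom t3m_1m_2m_3.
\]
The coefficient of $t$ is
\[
K_3^M=m_{123}-m_{12}m_3-m_1m_{23}-\tfrac12m_{13}m_2+\tfrac32m_1m_2m_3,
\]
in agreement with \cite{HS2}.
\end{exa}

\begin{rem}
The values of the highest coefficients entered only at the end of the proof of Theorem \ref{main2}. The argument applies to any independence satisfying (C), (A) and a rule of the form \eqref{eq-rule}, and gives the weights $c(\pi;\bar\pi)/|\pi|!$. For anti-monotone independence nothing new appears: reversing the order of the $N$ copies does not change their sum, so the cumulants are the $K_n^M$.
\end{rem}

\section{Generating functions}\label{sec-gen}
For completeness we deduce the identities of \cite[Section 6]{HS2}, by the same method as there. Independence is now monotone. For $X=(X_1,\dots,X_r)$ and non-commuting indeterminates $z=(z_1,\dots,z_r)$, let
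\[
M_X(t)=1+\sum_{n\geq1}\ \sum_{i_1,\dots,i_n=1}^r\varphi_t(X_{i_1},\dots,X_{i_n})\,z_{i_1}\cdots z_{i_n}.
\]
Its coefficient of $t$ is the generating function $K_X^M$ of the monotone cumulants. Put $\mu_X(t)=(z_iM_X(t))_{i=1}^r$ and $\kappa_X=(z_iK^M_X)_{i=1}^r$, and omit $t$ when $t=1$.

\begin{thm}
If $\{X_i\}_{i=1}^r$ and $\{Y_i\}_{i=1}^r$ are monotone independent in this order, then $\mu_{X+Y}=\mu_X\circ\mu_Y$. For every $X$,
\[
\mu_X(t+s)=\mu_X(t)\circ\mu_X(s),\qquad \frac{\partial}{\partial s}\mu_X(s)=\kappa_X\circ\mu_X(s).
\]
\end{thm}

\begin{proof}
A word in the $X_i$ and $Y_i$ has a unique form $w_0X_{j_1}w_1\cdots X_{j_k}w_k$, where the $w_l$ are possibly empty words in the $Y_i$. Its moment is $\varphi(X_{j_1}\cdots X_{j_k})\prod_l\varphi(w_l)$. Summing over all words gives
\[
M_{X+Y}=\sum_{k\geq0}\ \sum_{j_1,\dots,j_k}\varphi(X_{j_1}\cdots X_{j_k})\,M_Y(z_{j_1}M_Y)\cdots(z_{j_k}M_Y),
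\]
and multiplication by $z_i$ on the left gives the first identity. By (A) it applies to the sum of the first $t$ copies and the sum of the next $s$ copies. This proves the second identity for positive integers, and hence in general, since all coefficients are polynomials. The third is the coefficient of $t$ in the second.
\end{proof}

\end{document}
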